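\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\I}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Xe}{X_{\mathrm{eff}}}
\newcommand{\parttitle}[1]{\bigskip\bigskip\centerline{\Large\scshape #1}\medskip}

\begin{document}

\title{Optimal heating times under substitution driving}
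\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long a quantum lattice system is guaranteed to conserve its
energy when it is switched rapidly between finitely many local Hamiltonians, in
the order given by a primitive aperiodic substitution. At frequency $\omega$ the
worst-case heating time is either of exact order $\omega^\gamma(\log\omega)^{-j}$,
with $0<\gamma\le2$, or equal to $\exp((c+o(1))(\log\omega)^2)$. The numbers
$\gamma$, $j$, $c$ are computed from the substitution. The Fibonacci drive gives
$\omega^2$. The Thue--Morse drive gives $c=1/(2\log2)$, twice the constant
previously proved. The conservation law holds in Lie algebras whose nested
brackets grow at most factorially and is proved by mould calculus. Its optimality
is shown by constructing resonant systems.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A many-body system driven periodically at a high frequency $\omega$ absorbs
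energy very slowly. Its time-averaged Hamiltonian stays almost constant up to
times exponential in $\omega$, uniformly in the volume \cite{KMS,ADHH}. This
phenomenon, called prethermalization, survives under quasi-periodic driving, up
to stretched exponential times if the drive is analytic \cite{EHD} and up to
polynomial times if it is sufficiently differentiable \cite{GL}.

The simplest aperiodic protocols are of another kind. One switches between
finitely many Hamiltonians $H_a$, $a\in\cA$, each acting for a time
$\delta=1/\omega$, in the order prescribed by a substitution sequence. Such a drive
is discontinuous, and the results above do not apply to it.

For the Thue--Morse sequence, Mori, Zhao, Mintert, Knolle and Moessner
\cite{MZ} proved that heating takes a time at least
$\exp((c+o(1))(\log\omega)^2)$ with $c=1/(4\log2)$, a constant which they did not
expect to be sharp. Their proof rests on an identity between Magnus expansions
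which fails for the Fibonacci sequence, and they posed the rigorous evaluation of
the heating rate for other quasi-periodic drives as an open problem. For the
Fibonacci drive even the expected answer has varied. Simulations of a disordered
chain point to exponential times \cite{DVP}, whereas Sim \cite{Sim} expects a power
law and notes that his estimates do not cover this case.

We solve the problem for every primitive aperiodic substitution. By the
\emph{heating time} we mean the first time at which some local system, in some
state, can have changed its energy density by a fixed small amount. Systems of
any size and any finite on-site dimension are admitted, as they are in the bounds
of \cite{KMS,MZ}. Let $\theta$ be the expansion factor of the substitution, and let
$\rho$ be the largest modulus of its other eigenvalues on the first cohomology of a
graph described in Section~\ref{defs}. There are exactly two behaviours:
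\begin{itemize}
\item if $\rho>0$, the heating time is of order $\omega^\gamma(\log\omega)^{-j}$,
where $\gamma=1-\log\rho/\log\theta$ lies in $(0,2]$ and the integer $j\ge0$
accounts for Jordan blocks;
\item if $\rho=0$, its logarithm is asymptotic to $s(\log\omega)^2/(2\log\theta)$,
where the rational number $s>0$ is a slope of a $q$-difference system attached to
the substitution.
\end{itemize}
In particular no aperiodic primitive substitution guarantees an exponential
lifetime, and there is no intermediate behaviour between $\omega^2$ and the
quasi-polynomial scale. The following table lists the classical examples, with
$L=\log\omega$.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
drive & substitution & invariants & heating time\\ \hline\hline
Rudin--Shapiro & $a,b,c,d\mapsto ab,ac,db,dc$ & $\theta=2$, $\rho=\sqrt2$ & $\omega^{1/2}$\\ \hline
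period doubling & $a,b\mapsto ab,aa$ & $\theta=2$, $\rho=1$ & $\omega$\\ \hline
Tribonacci & $a,b,c\mapsto ab,ac,a$ & $\rho=\theta^{-1/2}$ & $\omega^{3/2}$\\ \hline
Fibonacci & $a,b\mapsto ab,a$ & $\rho=\theta^{-1}$ & $\omega^2$\\ \hline
Thue--Morse & $a,b\mapsto ab,ba$ & $\theta=2$, $s=1$ & $e^{(1+o(1))L^2/\log4}$\\ \hline
ternary Thue--Morse & $a,b,c\mapsto abc,bca,cab$ & $\theta=3$, $s=1$ & $e^{(1+o(1))L^2/\log9}$\\ \hline
\end{tabular}
\end{center}

\medskip
We now describe the formalism. In \'Ecalle's terminology \cite{Eca}, a
\emph{mould} is a family of numbers $P^w$ indexed by the words $w=a_1\cdots a_k$ on
$\cA$. We identify it with the series $P=\sum_wP^wx_{a_1}\cdots x_{a_k}$ in
non-commuting variables, and use the submultiplicative norms
\[
\norm P_r=\sum_w|P^w|\,r^{|w|},\qquad r>0 .
\]
Elements $X_a$ of a Lie algebra define the \emph{Lie comould}
$X_{[w]}=[X_{a_1},[X_{a_2},\dots[X_{a_{k-1}},X_{a_k}]\dots]]$. When $P$ is a Lie
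series, the Dynkin--Specht--Wever theorem \cite[Ch.~1]{Re} shows that replacing
$x_a$ by $\delta X_a$ gives
\begin{equation}\label{contraction}
P(\delta X)=\sum_w\frac{\delta^{|w|}}{|w|}\,P^w\,X_{[w]} .
\end{equation}
The mould will depend only on the drive and the comould only on the system. We
estimate them separately, as Paul and Sauzin do for normal forms \cite{PS}.

For local Hamiltonians the comould may grow like $|w|!$, so the size of
\eqref{contraction} is governed by the Laplace transform of $r\mapsto\norm P_r$,
and all radii $r$ matter. The substitution provides one time scale $\theta^n$ for
each radius $r\approx\theta^{-n}$. At that radius we show that the propagators of
the $n$-th generation are close to powers of a single element. This yields an
almost conserved quantity with no loss caused by the factorials.

The first part of the paper is abstract. Section~\ref{defs} contains the
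definitions, Section~\ref{general} states the conservation law
(Theorem~\ref{thmA}), and Section~\ref{proofA} proves it. In the second part,
Section~\ref{lattice} states the classification of heating times
(Theorem~\ref{thmB}), Section~\ref{resonant} builds the systems which attain them,
and Section~\ref{spins} treats spins $\frac12$ (Theorem~\ref{thmC}). Two appendices
prove technical lemmas. Besides textbook facts, the proofs use one outside
theorem, on $q$-difference systems, which is stated in Appendix~\ref{appA}.

\parttitle{Averaging in driven Lie algebras}

\section{Substitutions and driven Lie algebras}\label{defs}

Let $\sigma$ be a primitive substitution on a finite alphabet $\cA$. A word is
\emph{legal} if it is a factor of some $\sigma^n(a)$. Replacing $\sigma$ by a power
does not change the legal words, so we assume that $\sigma(a_0)$ begins with $a_0$
for some letter $a_0$. Then $u=\lim\sigma^n(a_0)$ satisfies $\sigma(u)=u$. We assume
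throughout that $u$ is not periodic. The letters $C$ and $c$ denote large and small
positive constants, which may change from line to line.

A function $f\colon\cA\to\R$ extends additively to the free group on $\cA$. Put
$(Mf)(a)=f(\sigma a)$. Let $\theta>1$ be the Perron eigenvalue of $M$, let $\mu_a$ be
the frequency of $a$ in $u$, and write $\mu(f)=\sum_a\mu_af(a)$, so that
$\mu M=\theta\mu$. Let $\ell=(\ell_a)$ be the positive function with
$M\ell=\theta\ell$ and $\mu(\ell)=1$. We use the following standard consequences of
the Perron--Frobenius theorem, for which see \cite{Qu}.
\begin{itemize}
\item[(P1)] $|\sigma^n(a)|\asymp\theta^n$, and every legal word occurs in $u$ with
bounded gaps.
\item[(P2)] For each $n$, a legal word can be written $w_-\sigma^n(w')w_+$, with
$w'$ and $w_\pm$ legal or empty and $|w_\pm|\le C\theta^n$.
\item[(P3)] There is $\alpha\in(0,\frac12]$ such that
$\bigl|f(w)-\mu(f)|w|\bigr|\le C|w|^{1-2\alpha}\max|f|$ for all legal $w$.
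\end{itemize}

\subsection{The graph and the exponent $\gamma$}
View each letter $a$ as an edge from $a^-$ to $a^+$, and identify $a^+$ with $b^-$
whenever $ab$ is legal. The result is a connected graph, the uncollared complex of
Anderson and Putnam \cite{AP}. Legal words are paths in it. The substitution maps
paths to paths and fixes the vertex $o=a_0^-$, so it acts on the group $\pi$ of
loops at $o$, a subgroup of the free group on $\cA$. A spanning tree gives a free
basis $g_1,\dots,g_m$ of $\pi$ such that a loop $g$ with $|g|$ edges is a product of
at most $|g|$ elements $g_l^{\pm1}$.

The map $f\mapsto(f(g_l))_l$ is onto $\R^m$. The operator $M$ descends to an integer
matrix on $\R^m$. The form $\mu$ descends too, since it is the limit of $f(w)/|w|$
along prefixes $w$ of $u$ which are loops. We keep the names $M,\mu,\ell$ on $\R^m$,
and write
\[
\R^m=\R\ell\oplus W,\qquad W=\ker\mu,\qquad M_0=M|_W .
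\]
Let $\rho<\theta$ be the spectral radius of $M_0$. If $\rho>0$, let $j+1$ be the
largest size of a Jordan block of $M_0$ with eigenvalue of modulus $\rho$, and put
\[
\gamma=1-\frac{\log\rho}{\log\theta},\qquad\text{so that}\qquad
\theta^{-n}\norm{M_0^n}\asymp(n+1)^j\theta^{-\gamma n}.
\]
In this case we decrease $\alpha$, if necessary, to have $\alpha<\gamma$.

\subsection{The twisted matrix and the slope $s$}
Let $z\in\R$. Send each letter $a$ to
$\exp\left(\begin{smallmatrix}z\ell_a&f(a)\\0&0\end{smallmatrix}\right)$ and extend
multiplicatively to the free group. The image of $w$ can be written in a unique way
as
\begin{equation}\label{affine}
\begin{pmatrix}e^{z\ell(w)}&F_z(w)\\0&1\end{pmatrix}
=\exp\begin{pmatrix}z\ell(w)&f_z(w)\\0&0\end{pmatrix},
\qquad f_z(w)=\frac{z\ell(w)}{e^{z\ell(w)}-1}F_z(w).
\end{equation}
For a word $w$ without inverse letters, tile $[0,\ell(w))$ by intervals of lengths
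$\ell_a$ in the order given by $w$, and let $v_{f,w}$ equal $f(a)/\ell_a$ on the tiles
of type $a$. Then
\begin{equation}\label{laplace}
F_z(w)=\int_0^{\ell(w)}v_{f,w}(y)\,e^{zy}\,dy .
\end{equation}

Apply the same construction to the word which expresses $\sigma g_l$ in the basis
$g_1,\dots,g_m$. It gives a matrix $M(z)$, analytic in $z$, such that
\begin{equation}\label{twisted}
\bigl(f_z(\sigma^{n+1}g_l)\bigr)_l=M(\theta^nz)\,\bigl(f_z(\sigma^ng_l)\bigr)_l .
\end{equation}
We have $M(0)=M$. We also have $M(z)\ell=\theta\ell$, because all the matrices
\eqref{affine} commute when $f=\ell$. Let $A(z)$ be the map induced by $M(z)$ on
$\R^m/\R\ell\simeq W$, and define
\[
\Pi_n(z)=A(\theta^{n-1}z)\cdots A(\theta z)A(z).
\]
The order of vanishing $\nu_n$ of $\Pi_n$ at $z=0$ is superadditive in $n$. We set
\[
s=\lim_{n\to\infty}\frac{\nu_n}n=\sup_{n\ge1}\frac{\nu_n}n .
\]
For Thue--Morse, the graph has one vertex, $\ell=(1,1)$, and \eqref{affine} with
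$f=(1,-1)$ gives $A(z)=-2\tanh(z/2)$. Hence $\rho=0$ and $s=1$.

The next lemma is proved in Appendix~\ref{appA}.

\begin{lemma}\label{invariants}
If $\rho>0$, then $0<\gamma\le2$. If $\rho=0$, then $s$ is a positive rational number,
and for each sufficiently small $\zeta>0$ there is $C$ such that
\[
\norm{\Pi_n(\theta^{-n}\zeta)}\ge\theta^{-sn^2/2-Cn}\qquad(n\ge1).
\]
\end{lemma}

\subsection{Driven Lie algebras}
Let $\cL$ be a real Lie algebra and $(\cI,\norm\cdot)$ a normed subspace containing
$[\cL,\cL]$. Suppose given elements $X_a\in\cL$ and one-parameter groups $T_a(t)$ of
linear maps of $\cL$, for $a\in\cA$. We call these data a \emph{driven Lie algebra}
if:
\begin{enumerate}
\item each $T_a(t)$ maps $\cI$ isometrically onto itself;
\item for $X\in\cL$, the map $t\mapsto T_a(t)X-X$ takes values in $\cI$ and is
differentiable, with derivative $T_a(t)[X_a,X]$;
\item $\norm{X_{[w]}}\le(k-1)!$ for every word $w$ of length $k\ge2$.
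\end{enumerate}
The $X_a$ need not belong to $\cI$. Given a step $\delta>0$, we put
\[
T_w=T_{a_1}(\pm\delta)\cdots T_{a_k}(\pm\delta)\quad\text{for }
w=a_1^{\pm1}\cdots a_k^{\pm1},\qquad \bar X=\sum_a\mu_aX_a .
\]

\section{The general result}\label{general}

\begin{notation}
For $\delta>0$ let $L=\max(1,\log(1/\delta))$. If $\rho=0$, fix any $s'\in(0,s)$. Define
\[
b(\delta)=
\begin{cases}
L^je^{-\gamma L}&\text{if }\rho>0,\\[.5ex]
\exp\bigl(-s'L^2/(2\log\theta)\bigr)&\text{if }\rho=0 .
\end{cases}
\]
\end{notation}

\begin{theorem}\label{thmA}
There is a constant $C$, depending only on $\sigma$ and $s'$, such that the following
holds in every driven Lie algebra.
\begin{itemize}
\item[(a)] For small $\delta$ there are an integer $n$ with $\theta^n\le1/\delta$ and a
Lie polynomial $D$, both independent of the algebra, such that
$\Xe=\delta^{-1}D(\delta X)$ satisfies
\[
\norm{\Xe-\bar X}\le C\delta^\alpha,\qquad
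\norm{T_{\sigma^ng}\Xe-\Xe}\le C\,b(\delta)\,\delta\theta^n|g|\quad(g\in\pi).
\]
The degree of $D$ is at most $3$ if $\rho>0$, and is $O(L)$ if $\rho=0$.
\item[(b)] For every $\delta>0$ and every legal word $w$,
\begin{equation}\label{main}
\norm{T_w\bar X-\bar X}\le C\bigl(\delta^\alpha+b(\delta)\,\delta|w|\bigr).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{scaling}
If condition (3) holds only with $J^k(k-1)!$ on the right, then \eqref{main} remains
true with $C$ depending on $J$. Indeed one applies the theorem to $X_a/J$ with step
$J\delta$, and with a slightly larger $s'$ when $\rho=0$.
\end{remark}

\begin{remark}
For the Fibonacci drive, it was observed in \cite{DVP} that the recursive Magnus
expansion stops defining an effective Hamiltonian at degree $4$. By
Theorem~\ref{thmB} below, degree $3$ already yields the optimal conservation time,
and this is so whenever $\rho>0$.
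\end{remark}

\section{Proof of Theorem \ref{thmA}}\label{proofA}

\subsection{From moulds to the Lie algebra}
For $w=a_1^{\pm1}\cdots a_k^{\pm1}$ let $S(w)=e^{\pm x_{a_1}}\cdots e^{\pm x_{a_k}}$.
Its logarithm is a Lie series, and $\norm{S(w)-1}_r\le e^{r|w|}-1$.

\begin{lemma}\label{transfer}
\textup{(i)} If $P=\sum_{k\ge2}P_k$ is a Lie series, with $P_k$ homogeneous of degree
$k$, then
\[
\sum_k\norm{P_k(\delta X)}\le\sum_kk!\,\norm{P_k}_\delta
=\int_0^\infty e^{-t}\norm P_{\delta t}\,dt .
\]
\textup{(ii)} If $P$ is a Lie polynomial and $\delta|w|<1$, then
\[
T_wP(\delta X)-P(\delta X)=\bigl(S(w)PS(w)^{-1}-P\bigr)(\delta X).
\]
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{contraction} and condition (3). For (ii), let
$X(t)=\pm X_a$ be the generator in use at time $t\le\delta|w|$, and let $T(t)$ be the
corresponding partial product. By (1) and (2),
\begin{equation}\label{duhamel}
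T(t)X-X=\int_0^tT(t')[X(t'),X]\,dt' .
\end{equation}
Iterating this identity from $X=P(\delta X)$ produces the expansion of $S(w)$, acting
by the adjoint representation. After $k$ iterations, (1) and (3) bound the remainder
by $C_P(\delta|w|)^k(k+\deg P)!/k!$, which tends to $0$.
\end{proof}

\subsection{Renormalization}
Consider the $m$-tuple of Lie series $Z_n=(\log S(\sigma^ng_l))_l$, and decompose it
along $\R\ell\oplus W$:
\[
Z_n=\ell\,Y_n+V_n,\qquad Y_n=\mu(Z_n).
\]
The part of degree $1$ of $Y_n$ is $\theta^n\bar x$, where $\bar x=\sum_a\mu_ax_a$. If
$\theta^nr$ is small, then $\norm{Z_n}_r\le C\theta^nr$.

Fix $p\ge1$. The tuple $Z_{n+p}$ is obtained by writing each $\sigma^pg_l$ as a word in
the basis of $\pi$, replacing the basis elements by the exponentials of the
components of $Z_n$, and taking logarithms. So it is given by fixed Lie series in
$Y_n$ and the coordinates of $V_n$, which converge absolutely near $0$. Their part of
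degree $0$ in $V_n$ is $\theta^p\ell Y_n$. Their part of degree $1$ in $V_n$ is a matrix
power series in $\ad Y_n$ applied to $V_n$. Evaluation on $2\times2$ matrices as in
\eqref{affine} identifies this series with $M(\theta^{p-1}z)\cdots M(z)$. Hence, for
$\theta^nr$ small and in the norm $\norm\cdot_r$,
\begin{align}
Y_{n+1}&=\theta Y_n+O(\norm{Z_n}\norm{V_n}),\label{renY}\\
V_{n+p}&=\Pi_p(\ad Y_n)V_n+O(\norm{V_n}^2),\label{renV}
\end{align}
with constants depending only on $\sigma$ and $p$.

If $\rho=0$, fix $s''\in(s',s)$. Put
\[
\eps_n=(n+1)^j\theta^{-\gamma n}\quad\text{if }\rho>0,\qquad
\eps_n=\theta^{-s''n^2/2}\quad\text{if }\rho=0 .
\]

\begin{lemma}\label{decay}
There is $c_0\in(0,1)$ such that, with $r_n=c_0\theta^{-n}$,
\[
\norm{V_n}_{r_n}+\norm{Y_{n+1}-\theta Y_n}_{r_n}\le C\eps_n\qquad(n\ge0).
\]
\end{lemma}

\begin{proof}
By \eqref{renY} it suffices to bound $V_n$. Fix $n$ and take all norms at radius $r_n$,
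so that $\norm{Z_k}\le Cc_0\theta^{k-n}$ for $k\le n$.

Suppose $\rho>0$ and let $N_k=(k+1)^j\rho^k\asymp\norm{M_0^k}$. By \eqref{renV} with
$p=1$, we have $V_{k+1}=M_0V_k+O(c_0\theta^{k-n}\norm{V_k})$. Therefore
\[
\norm{V_k}\le CN_kr_n+Cc_0\sum_{i<k}N_{k-1-i}\,\theta^{i-k}\norm{V_i}\qquad(k\le n),
\]
where $C$ does not depend on $c_0$. Since $N_{k-1-i}N_i\le\rho^{-1}(k-i)^jN_k$, the
number $y=\max_{k\le n}\norm{V_k}/N_k$ satisfies $y\le Cr_n+Cc_0y$. For $c_0$ small we
get $\norm{V_n}\le Cr_nN_n\le C\eps_n$.

Suppose $\rho=0$. Choose $p$ with $\nu:=\nu_p>s''p$; this integer is finite by
Lemma~\ref{invariants}. By \eqref{renV},
\[
\norm{V_{k+p}}\le C\bigl(\theta^{\nu(k-n)}+\norm{V_k}\bigr)\norm{V_k}\qquad(k\le n).
\]
The factor in parentheses is at most $C\theta^{k-n}$. Using this $\nu$ times gives
$\norm{V_k}\le C\theta^{\nu(k-n)}$ for $\nu p\le k\le n$. For these $k$, therefore,
$\norm{V_{k+p}}\le C\theta^{\nu(k-n)}\norm{V_k}$. Taking $k=n-p,n-2p,\dots$ we obtain
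$\norm{V_n}\le C\theta^{-\nu n^2/(2p)+Cn}\le C\eps_n$.
\end{proof}

\subsection{Estimates at all radii}
Let $D_k=\theta^{-k}Y_k$. Its part of degree $1$ is $\bar x$, and by Lemma~\ref{decay}
\begin{equation}\label{increments}
\norm{D_{k+1}-D_k}_{r_k}\le C\theta^{-k}\eps_k .
\end{equation}
Fix $n\ge0$ and $d\ge2$. Write $[P]_{\le d}$ and $[P]_{>d}$ for the parts of a series $P$
of degree at most $d$ and greater than $d$. Define
\[
D=[D_n]_{\le d},\qquad E(w)=S(w)DS(w)^{-1}-D,\qquad
\eps^*=\sum_{k=0}^n\theta^{-(n-k)d}\eps_k .
\]

\begin{lemma}\label{defect}
There are $C$ and $C_1$, independent of $n$ and $d$, such that
\[
\norm{E(\sigma^ng_l)}_{yr_n}\le C^d\,\eps^*r_n\,y^{2d}e^{C_1y}
\qquad(y\ge1,\ 1\le l\le m).
\]
\end{lemma}

\begin{proof}
Since $\norm{D_n}_{r_n}\le Cr_n$, we have
\begin{equation}\label{normD}
\norm D_{yr_n}\le Cr_ny^d\qquad(y\ge1).
\end{equation}
First let $y=\theta^{n-i}$ with $0\le i\le n$, so that $yr_n=r_i$. Write
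\[
D-D_i=\sum_{i\le k<n}[D_{k+1}-D_k]_{\le d}-\sum_{k<i}[D_{k+1}-D_k]_{>d}-[D_0]_{>d}.
\]
Changing the radius from $r_k$ to $r_i$ multiplies the norm by at most
$\theta^{(k-i)d}$ in the first sum, and by at most $\theta^{(k-i)(d+1)}$ in the second.
The last term behaves like the term $k=0$ of the second sum. From
\eqref{increments} and Lemma~\ref{decay} we get
\[
\norm{Z_i-\theta^i\ell D}_{r_i}\le C\sum_{k=0}^n\theta^{(k-i)d}\eps_k=Cy^d\eps^* .
\]
Now $E(\sigma^ig_l)=(e^{\ad Z_{i,l}}-1)D$, where $Z_{i,l}$ is the $l$-th component of
$Z_i$. As $\norm{Z_i}_{r_i}\le C$ and $[D,D]=0$, it follows from \eqref{normD} that
\[
\norm{E(\sigma^ig_l)}_{r_i}\le C\norm{[Z_{i,l},D]}_{r_i}\le C\eps^*r_ny^{2d}.
\]
The same bound holds for the inverse of $\sigma^ig_l$. The loop $\sigma^ng_l$ is a
product of at most $Cy$ such elements. Each partial product $w$ has length at most
$C\theta^n$, so $\norm{S(w)^{\pm1}}_{r_i}\le e^{Cy}$. The identity
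$E(ww')=E(w)+S(w)E(w')S(w)^{-1}$ then proves the lemma for these values of $y$.

Since the norms increase with the radius, the lemma follows for
$1\le y\le\theta^n$. If $y>\theta^n$, then $y^d\eps^*\ge1$, and it is enough to use
\eqref{normD} and $\norm{S(\sigma^ng_l)^{\pm1}}_{yr_n}\le e^{Cy}$.
\end{proof}

\subsection{End of the proof}
For $\delta$ bounded below, \eqref{main} follows from \eqref{duhamel}. So let $\delta$ be
small. Take $d=3$ if $\rho>0$, and $d=\lceil sL/\log\theta\rceil+2$ if $\rho=0$. Let $n$
be the largest integer with $r_n\ge C_2d\delta$. Here $C_2\ge\max(1,2C_1)$ is a
constant large enough to ensure $\delta|\sigma^ng_l|<1$ for all $l$. Then
$\theta^n\asymp1/(d\delta)$ and $\theta^n\le1/\delta$.

If $\rho>0$, then $\gamma\le2<d$, so $\eps^*\le C\eps_n\le Cb(\delta)$. If $\rho=0$, then
$d\ge s''n$, so each term of $\eps^*$ is at most $\eps_n$; moreover
$n=L/\log\theta+O(\log L)$ and $s''>s'$. In both cases, for every constant $C'$,
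\begin{equation}\label{star}
(C')^d\eps^*\le Cb(\delta)/d\le Cb(\delta)\,\delta\theta^n .
\end{equation}

Combine Lemma~\ref{transfer} with Lemma~\ref{defect}, taking $y=\max(1,t/(C_2d))$. This
gives
\[
\norm{T_{\sigma^ng_l}\Xe-\Xe}
\le C^d\eps^*\frac{r_n}\delta\int_0^\infty e^{-t/2}\bigl(1+(t/d)^{2d}\bigr)dt
\le (C')^d\eps^* .
\]
By (1), the left side is subadditive under products of loops and invariant under
inversion. Together with \eqref{star}, this proves the second inequality of (a).

The polynomial $D-\bar x$ has only terms of degree $k\in[2,d]$, for which $k!\le d^k$.
By Lemma~\ref{transfer}(i) and \eqref{increments},
\[
\norm{\Xe-\bar X}\le\frac1\delta\norm{D_n-\bar x}_{d\delta}
\le\frac C\delta\sum_{k=0}^n\Bigl(\frac{d\delta}{r_k}\Bigr)^2\theta^{-k}\eps_k
\le Cd^2\delta\sum_{k=0}^n\theta^k\eps_k\le C\delta^\alpha .
\]
This completes (a).

To prove (b), put $\Delta(w)=\norm{T_w\bar X-\bar X}$. Again
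$\Delta(ww')\le\Delta(w)+\Delta(w')$ and $\Delta(w^{-1})=\Delta(w)$. For a legal word
$w=a_1\cdots a_k$, two iterations of \eqref{duhamel} and (P3) give
\[
\Delta(w)\le\delta\,\Bigl\lVert\Bigl[\sum_iX_{a_i}-k\bar X,\bar X\Bigr]\Bigr\rVert
+C(\delta k)^2\le C\delta k^{1-2\alpha}+C(\delta k)^2 .
\]
Cutting into pieces of length about $\delta^{-1/2}$, we find that
$\Delta(w)\le C\delta^\alpha$ for legal words of length $O(1/\delta)$.

Write an arbitrary legal word as $w=w_-\sigma^n(w')w_+$, by (P2). Adding paths of
bounded length at both ends of $w'$ makes it a loop $g\in\pi$. The images of these
paths under $\sigma^n$ are bounded products of words $\sigma^n(a)^{\pm1}$. Hence, by (a),
\[
\Delta(w)\le C\delta^\alpha+\Delta(\sigma^ng)
\le C\delta^\alpha+Cb(\delta)\,\delta\theta^n(|w'|+1).
\]
Since $\theta^n|w'|\le C|w|$, $\delta\theta^n\le1$ and $b(\delta)\le C\delta^\alpha$, this is
\eqref{main}. \qed

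\parttitle{Applications to quantum dynamics}

The two regimes of Theorem~\ref{thmA} have counterparts in the theory of diffraction.
The matrix $M(z)$ is a version of the Fourier matrix, or spectral cocycle, of the
substitution \cite{BG2,BS}. Power laws governed by the second eigenvalue, and the
log-squared law of the Thue--Morse sequence, are known for the diffracted intensity
near the origin \cite{OSST,BG2}. That the low-frequency weight of a drive should
govern heating is the principle put forward in \cite{Sim}. Theorem~\ref{thmA} controls
the full nonlinear evolution. We now apply it to lattice systems and show that the
times it gives are attained.

\section{Heating times of quantum lattice systems}\label{lattice}

Let $\Lambda$ be a finite set and $\cH=\bigotimes_{x\in\Lambda}\cH_x$, with each $\cH_x$
of finite dimension. Fix $\kappa>0$. As in \cite{ADHH}, locality is measured by a
weighted norm. We call a Hamiltonian $H$ \emph{admissible} if
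\[
H=\sum_{\emptyset\ne\Gamma\subset\Lambda}H_\Gamma,\qquad
\sup_{x\in\Lambda}\sum_{\Gamma\ni x}e^{\kappa|\Gamma|}\norm{H_\Gamma}\le1,
\]
where $H_\Gamma$ is self-adjoint and acts on the sites of $\Gamma$. A \emph{system} is a
family $(H_a)_{a\in\cA}$ of admissible Hamiltonians on some such $\cH$. Its energy
and its propagators are
\[
\bar H=\sum_a\mu_aH_a,\qquad
U_w=e^{-\I\delta H_{a_k}}\cdots e^{-\I\delta H_{a_1}}\quad(w=a_1\cdots a_k).
\]
For $\eta>0$, the heating time is
\[
\tau_\eta(\delta)=\inf\bigl\{\delta|w|:\ w\text{ is legal and }
\norm{U_w^*\bar HU_w-\bar H}\ge\eta|\Lambda|\text{ for some system}\bigr\}.
\]

\begin{theorem}\label{thmB}
Let $\sigma$ be a primitive aperiodic substitution.
\begin{itemize}
\item[(a)] For every system, every $\delta>0$ and every legal word $w$,
\[
|\Lambda|^{-1}\norm{U_w^*\bar HU_w-\bar H}\le C\bigl(\delta^\alpha+b(\delta)\,\delta|w|\bigr),
\]
where $C$ depends only on $\sigma$, $\kappa$ and $s'$.
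\item[(b)] There is $\eta_0>0$ such that, for fixed $\eta\in(0,\eta_0]$ and $\delta\to0$,
\[
\tau_\eta(\delta)\asymp\delta^{-\gamma}L^{-j}\quad\text{if }\rho>0,\qquad
\log\tau_\eta(\delta)\sim\frac{s\,L^2}{2\log\theta}\quad\text{if }\rho=0 .
\]
\end{itemize}
\end{theorem}

To obtain (a), let $\cL=\cI$ be the anti-Hermitian operators on $\cH$, with the
operator norm divided by $|\Lambda|$. Let $X_a=\I H_a$ and
$T_a(t)X=e^{tX_a}Xe^{-tX_a}$, so that $T_wX=U_w^*XU_w$. Conditions (1) and (2) are
clear, and Lemma~\ref{commutators} gives (3) in the form of Remark~\ref{scaling}. So
(a) follows from Theorem~\ref{thmA}. Since $s'<s$ is arbitrary, (a) implies the lower
bounds on $\tau_\eta$ in (b). The upper bounds are proved in the next section.

\begin{remark}
The systems constructed below have one site. Independent copies of them have the
same change of energy density, in any volume. They depend on $\delta$, and a given
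system may of course heat more slowly than the worst one.
\end{remark}

\begin{remark}
Part (b) is unchanged if $w$ is required to be a prefix of $u$, apart from the value
of $\eta_0$. Indeed $u$ is linearly recurrent \cite{DHS}: every legal $w$ ends a prefix
$w_-w$ of $u$ of length at most $C|w|$. Moreover
$\Delta(w)\le\Delta(w_-)+\Delta(w_-w)$.
\end{remark}

\section{Resonant systems}\label{resonant}

We first find slowly varying functions which are correlated with the drive. We then
use one of them as the potential felt by a particle which travels at the speed of
the drive.

\subsection{Linear response}
Let $\cB_r$ be the space of real bounded continuous functions on $\R$ with Fourier
spectrum in $[-r,r]$, equipped with the supremum norm. Let $\cB_r^0$ be the subspace of
those with spectrum in $\{r/4\le|\xi|\le r\}$. Bernstein's inequality is
$\norm{\varphi'}\le r\norm\varphi$ on $\cB_r$. Differentiation is invertible on
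$\cB_r^0$, its inverse being convolution with a kernel of $L^1$ norm $C/r$. Thus
\begin{equation}\label{bohr}
\norm\varphi\le Cr^{-1}\norm{\varphi'}\qquad(\varphi\in\cB_r^0).
\end{equation}
Let $\cF$ be the set of $f\colon\cA\to[-1,1]$ with $\mu(f)=0$, and let $v_f=v_{f,u}$, a step
function on $[0,\infty)$. Define a seminorm on bounded functions, and a response
function, by
\[
\langle\varphi\rangle=\sup_{f\in\cF}\ \limsup_{R\to\infty}\frac1R\Bigl|\int_0^Rv_f\,\varphi\Bigr|,
\qquad
\beta(r)=\sup\{\langle\varphi\rangle:\varphi\in\cB_r^0,\ \norm\varphi\le1\}.
\]

\begin{lemma}\label{upper}
Let $f\in\cF$, let $\varphi\in\cB_r^0$ with $\norm\varphi\le1$, and let $I\subset[0,\infty)$ be
an interval. Then
\[
\Bigl|\int_Iv_f\,\varphi\Bigr|\le C\bigl(r^{\alpha-1}+b(r)|I|\bigr).
\]
In particular $\beta(r)\le Cb(r)$ for all $r>0$.
\end{lemma}

\begin{proof}
The case $r\ge1$ is trivial. For $r<1$ we may assume that $I$ is a union of tiles,
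spelling a legal word $w$. Take $\cI=\cB_1$ and $\cL=\R\partial\oplus\cB_1$, where
$\cB_1$ is abelian and $[\partial,h]=h'$. Let $h\in\cB_1^0$ satisfy $h'(x)=\varphi(x/r)$,
and put $X_a=\ell_a\partial+f(a)h$, so that $\bar X=\partial$. Let $T_a(t)$ act on $\cB_1$
by $\psi\mapsto\psi(\cdot+\ell_at)$, and set
\[
T_a(t)\partial=\partial-f(a)\int_0^th'(\cdot+\ell_at')\,dt' .
\]
Conditions (1) and (2) hold, and brackets of length $k\ge2$ have norm at most $C^k$.
With step $\delta=r$, the value of $\partial-T_w\partial$ at the point $r\inf I$ is
$r\int_Iv_f\varphi$. Now apply Theorem~\ref{thmA}(b) and Remark~\ref{scaling}.
\end{proof}

\begin{lemma}\label{lower}
For each sufficiently small $\zeta\ge0$ and all $n\ge0$,
\[
\theta^{-n}\norm{\Pi_n(\theta^{-n}\zeta)}\le C\sum_{i\in\Z}\exp(-c2^{i/2})\,\beta(2^i\theta^{-n}).
\]
\end{lemma}

\begin{proof}
Fix a function $\chi$ of Gevrey class $2$, that is
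$\norm{\chi^{(k)}}\le C^{k+1}k!^2$, equal to $1$ on $(-\infty,0]$ and to $0$ on
$[\min_a\ell_a,\infty)$. Let $z=\theta^{-n}\zeta$ and $f\in\cF$. For letters $a,a'$ with
$aa'$ legal, put
\begin{gather*}
h_a(y)=e^{\zeta y}\bigl(\chi(y-\ell_a)-\chi(y)\bigr),\\
B_a=\int v_{f,\sigma^na}(y)\,e^{zy}\chi(\theta^{-n}y)\,dy,\qquad
Q_f(aa')=\int v_{f,\sigma^n(aa')}(y)\,h_a(\theta^{-n}y)\,dy .
\end{gather*}
Each integral runs over the interval tiled by the word in it. The function $h_a$ is
supported in $[0,\ell_a+\ell_{a'}]$, and \eqref{laplace} gives
\begin{equation}\label{junction}
Q_f(aa')=F_z(\sigma^na)-B_a+e^{\zeta\ell_a}B_{a'} .
\end{equation}

Let $Q$ be the supremum of $|Q_f(aa')|$ over $f\in\cF$ and legal $aa'$. If $a'$ and $a''$
can follow the same letter, \eqref{junction} gives $|B_{a'}-B_{a''}|\le2Q$. By the
definition of the graph, two letters with the same origin are joined by a chain of
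such pairs. So there is a function $B$ on the vertices with $B_a=B(a^-)+O(Q)$, and
\[
F_z(\sigma^na)=B(a^-)-e^{\zeta\ell_a}B(a^+)+O(Q).
\]
Multiplying the matrices \eqref{affine} along the loop $g_l$, we get
$F_z(\sigma^ng_l)=(1-e^{\zeta\ell(g_l)})B(o)+O(Q)$. Equivalently,
\[
\bigl(f_z(\sigma^ng_l)\bigr)_l=-\zeta B(o)\,\ell+O(Q).
\]
By \eqref{twisted}, $\Pi_n(z)$ therefore maps the class of $(f_z(g_l))_l$ in $\R^m/\R\ell$
to a vector of norm $O(Q)$. As $f$ ranges over $\cF$, these classes cover a
neighbourhood of $0$ when $z=0$. By linearity in $f$ and continuity in $z$, they cover
a fixed neighbourhood for all small $z$. Hence
\begin{equation}\label{PiQ}
\norm{\Pi_n(z)}\le CQ .
\end{equation}

Fix a legal word $aa'$. By (P1) we can choose disjoint occurrences of it in $u$ with
bounded gaps, at positions $y_1<y_2<\cdots$ in the tiling. The function
$\varphi=\sum_kh_a(\cdot-y_k)$ is of Gevrey class $2$ and does not depend on $n$. Since
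$\sigma^n(aa')$ occurs in $u$ at the positions $\theta^ny_k$,
\begin{equation}\label{Qphi}
\langle\varphi(\theta^{-n}\cdot)\rangle\ge c\,\theta^{-n}|Q_f(aa')|\qquad(f\in\cF).
\end{equation}

Let $\vartheta$ be smooth, real and even, supported in $[-1,1]$ and equal to $1$ on
$[-\frac12,\frac12]$. Let $\varphi^{\le i}$ be the image of $\varphi$ under the Fourier
multiplier $\vartheta(2^{-i}\xi)$. Then $\varphi_i=\varphi^{\le i}-\varphi^{\le i-1}$ belongs to
$\cB^0_{2^i}$, and iterating \eqref{bohr} gives
\[
\norm{\varphi_i}\le\inf_{k\ge0}C(C2^{-i})^kk!^2\le C\exp(-c2^{i/2}).
\]
The function $\varphi^{\le i}$ is bounded by $C$, and its derivative by $C2^i$. Cutting the
half-line into intervals of length $R\ge1$ and using (P3), we get
$\langle\varphi^{\le i}(\theta^{-n}\cdot)\rangle\le C(R^{-2\alpha}+R2^i)$. So this seminorm tends to
$0$ as $i\to-\infty$, and
\[
\langle\varphi(\theta^{-n}\cdot)\rangle\le\sum_{i\in\Z}\norm{\varphi_i}\,\beta(2^i\theta^{-n}).
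\]
With \eqref{PiQ} and \eqref{Qphi}, this proves the lemma.
\end{proof}

\begin{corollary}\label{frequency}
\textup{(i)} If $\rho>0$, there is $c>0$ such that, for all small $r'$, the interval
$[cr',r']$ contains a point $r$ with $\beta(r)\ge c\,b(r)$.

\textup{(ii)} If $\rho=0$, then for small $\delta$ there is $r\in[\delta^4,\delta L^{-3}]$ with
\[
\beta(r)\ge\exp\bigl(-(s+o(1))L^2/(2\log\theta)\bigr).
\]
\end{corollary}

\begin{proof}
(i) Take $\zeta=0$ in Lemma~\ref{lower}. The left side is at least $c\,b(\theta^{-n})$. By
Lemma~\ref{upper}, $\beta(2^i\theta^{-n})\le C2^{\gamma i}(1+|i|)^jb(\theta^{-n})$ for large $n$.
So there is $i_0$, independent of $n$, such that the terms with $|i|>i_0$ contribute
less than half of the left side. Hence $\beta(2^i\theta^{-n})\ge c\,b(\theta^{-n})$ for some
$|i|\le i_0$, which proves (i).

(ii) Take $\zeta>0$ small, and let $n\ge1$ be the least integer with
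$n^5\theta^{-n}\le\delta L^{-3}$. Then $n\sim L/\log\theta$. By Lemma~\ref{invariants}, the left
side in Lemma~\ref{lower} is at least $\theta^{-sn^2/2-Cn}$. The terms with $2^i>n^5$
contribute $O(e^{-cn^{5/2}})$. By Lemma~\ref{upper} with $s'=s/2$, those with
$2^i<\theta^{-2n}$ contribute $O(\theta^{-2sn^2})$. Both amounts are negligible, so one of
the $O(n)$ remaining terms gives the required $r$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thmB}}
Let $r=\lambda\delta$, where $\lambda$ is small and will be chosen by
Corollary~\ref{frequency}. Put $K=\lfloor1/(2\lambda)\rfloor$. The constants $C,c$ below do not
depend on $\lambda$ or $\delta$.

Choose $f\in\cF$ and $\varphi\in\cB_r^0$, with $\norm\varphi\le1$, for which the upper limit in
the definition of $\beta(r)$ is at least $\beta(r)/2$. Cut $u$ into consecutive blocks of
$N$ letters. On at least one block $w$, the integral of $v_f\varphi$ has modulus at least
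$c\beta(r)N$. We take $N=\lceil K/(c\beta(r)\delta)\rceil$ and drive the system with this word
$w$.

Let $\cH\subset L^2(\R)$ be the space of functions with spectrum in $[-2,2]$, let
$\mathsf P$ be the orthogonal projection onto it, and let $\hat p=-\I\partial_x$. Define on
$\cH$
\[
H_a=\ell_a\hat p+f(a)\,\mathsf P\varphi(x/\delta),\qquad\text{so that}\quad\bar H=\hat p,
\quad\norm{H_a}\le2\ell_a+1 .
\]
Let $a(t)$ be the letter of $w$ in use at time $t$. Put $x(t)=\int_0^t\ell_{a(t')}dt'$ and
\[
\Phi_t(x)=\int_0^tf(a(t'))\,\varphi\Bigl(\frac{x+x(t')}\delta\Bigr)dt'
=\delta\int_0^{x(t)/\delta}v_{f,w}(y)\,\varphi\Bigl(\frac x\delta+y\Bigr)dy .
\]
After the translation by $x(t)$, which commutes with $\hat p$ and $\mathsf P$, the
Schr\"odinger equation becomes
\begin{equation}\label{schr}
\I\partial_t\psi_t=\mathsf P\dot\Phi_t\psi_t .
\end{equation}
We have $\Phi_t\in\cB^0_\lambda$, $\norm{\dot\Phi_t}\le1$ and $\norm{\Phi_{N\delta}}\ge K$. Let $T$ be
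the first multiple of $\delta$ with $\norm{\Phi_T}\ge K/30$. For small $\delta$,
\begin{equation}\label{T}
T\le CK/\beta(r),\qquad\norm{\Phi_t}\le K/20\quad(0\le t\le T).
\end{equation}

Without the projection, the solution of \eqref{schr} would be $e^{-\I\Phi_t}\psi_0$, and
the mean momentum would change by $-\int\Phi_T'|\psi_0|^2$. Let $\psi_0$ be a fixed
normalized Schwartz function with spectrum in $[-1,1]$, translated to a point where
$|\Phi_T'|\ge\frac34\norm{\Phi_T'}$. Since $\norm{\Phi_T''}\le\lambda\norm{\Phi_T'}$, for small
$\lambda$ we get from \eqref{bohr}
\begin{equation}\label{gain}
\Bigl|\int\Phi_T'|\psi_0|^2\Bigr|\ge\tfrac12\norm{\Phi_T'}\ge c\lambda K\ge c_1,
\end{equation}
where $c_1>0$ is an absolute constant. Both $\hat p\psi_T$ and $\hat pe^{-\I\Phi_T}\psi_0$
have norm at most $2$. So the true energy changes by at least $c_1-4\mathcal E$, where
\[
\mathcal E=\norm{\psi_T-e^{-\I\Phi_T}\psi_0}_{L^2}.
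\]

To bound $\mathcal E$, suppose that $\Phi_t=\Phi^1_t+\Phi^2_t$, where the $\Phi^i$ are
continuous and piecewise $C^1$ paths in $\cB_\lambda$, vanishing at $t=0$ and bounded by
$K/10$. Let $\mathrm e_K(y)=\sum_{k\le K}(-\I y)^k/k!$. For real $|y|\le K/10$,
\[
|\mathrm e_K(y)-e^{-\I y}|\le3^{-K},\qquad
|\I\,\mathrm e_K'(y)-\mathrm e_K(y)|=|y|^K/K!\le3^{-K}.
\]
The function $\mathrm e_K(\Phi^1_t)\,\mathrm e_K(\Phi^2_t)\,\psi_0$ has spectrum in
$[-1-2K\lambda,1+2K\lambda]$, so it belongs to $\cH$. We insert it in \eqref{schr}, whose
propagator is unitary. Duhamel's formula gives
\begin{equation}\label{error}
\mathcal E\le3^{1-K}+2\sum_{i=1,2}\int_0^T\norm{\dot\Phi^i_t}\,\frac{\norm{\Phi^i_t}^K}{K!}\,dt .
\end{equation}

\smallskip\noindent\emph{The case $\rho=0$.}
Take $r$ from Corollary~\ref{frequency}(ii). Then $L^3/3\le K\le\delta^{-3}$, and
\eqref{T} gives $\log T\le(s+o(1))L^2/(2\log\theta)$. With $\Phi^1=\Phi$ and $\Phi^2=0$, the
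bound \eqref{error} gives $\mathcal E\le(3+2T)3^{-K}$, which tends to $0$ with $\delta$.

\smallskip\noindent\emph{The case $\rho>0$.}
Here $K$ must stay bounded. Fix a small $\lambda_1>0$ and take
$r\in[c\lambda_1\delta,\lambda_1\delta]$ from Corollary~\ref{frequency}(i). Then
$K\asymp1/\lambda_1$ and $T\le CK/b(r)$. By Lemma~\ref{upper},
\[
\norm{\Phi_t-\Phi_{t'}}\le C\bigl(\delta r^{\alpha-1}+b(r)|t-t'|\bigr)
\le CK\bigl(\delta^\alpha+|t-t'|/T\bigr).
\]
Divide $[0,T]$ into $\lceil\delta^{-\alpha}\rceil$ equal intervals. Let $\Phi^1$ be the
piecewise affine interpolation of $\Phi$ at their endpoints, and let
$\Phi^2=\Phi-\Phi^1$. Both are bounded by $K/10$, and
\[
\int_0^T\norm{\dot\Phi^1_t}\,dt\le CK,\qquad\norm{\Phi^2_t}\le CK\delta^\alpha,\qquad
\int_0^T\norm{\dot\Phi^2_t}\,dt\le T+CK .
\]
So \eqref{error} gives
\[
\mathcal E\le CK3^{-K}+C(T+K)(C\delta^\alpha)^K .
\]
Choose $\lambda_1$ so small that $CK3^{-K}\le c_1/16$ and $\alpha K\ge3$. With $\lambda_1$ now
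fixed, $T=O(\delta^{-\gamma}L^{-j})=O(\delta^{-2})$, and the second term tends to $0$ with
$\delta$.

\smallskip
In both cases, for small $\delta$, the energy changes by at least $c_1/2$ at time $T$.
Compress the $H_a$ by finite-rank projections which fix $\psi_0$ and increase to the
identity. The compressed operators are uniformly bounded and converge strongly, hence
so do their propagators up to time $T$. Thus some finite-dimensional compression has an
energy change of at least $c_1/3$.

Finally, divide the Hamiltonians by $J=e^\kappa(2\max_a\ell_a+1)$ and multiply the step
by $J$. We obtain an admissible one-site system with the same propagator $U_w$. Therefore
$\tau_\eta(J\delta)\le JT$ for $\eta\le\eta_0:=c_1/(3J)$, which is the required upper bound.
\qed

\section{Spins one half}\label{spins}

The on-site dimension in Section~\ref{resonant} is not bounded as $\delta\to0$. Let
$\tau^{1/2}_\eta\ge\tau_\eta$ be the heating time obtained by allowing only $\cH_x=\C^2$. For
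the two most studied drives, spins already exhibit the two regimes.

\begin{theorem}\label{thmC}
Let $\eta>0$ be small enough and let $\delta\to0$.
\begin{itemize}
\item[(a)] For the Fibonacci drive, $\tau^{1/2}_\eta(\delta)\asymp\delta^{-2}$.
\item[(b)] For the Thue--Morse drive,
\[
\Bigl(\frac1{\log4}-o(1)\Bigr)L^2\le\log\tau^{1/2}_\eta(\delta)\le\Bigl(\frac1{\log3}+o(1)\Bigr)L^2 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
The lower bounds are contained in Theorem~\ref{thmB}. For the upper bounds we use a
single spin, with Pauli matrices $\Sigma_1,\Sigma_2,\Sigma_3$. The map
$w\mapsto S_w=U_w^*\in SU(2)$ is multiplicative. If $\mathsf q$ is the upper right entry of
$S_w$, then $\norm{S_w\Sigma_3S_w^*-\Sigma_3}=2|\mathsf q|$.

(a) Write $u=u_0u_1\cdots$ and $y_k=\ell(u_0\cdots u_{k-1})$. The left endpoints of the
tiles of type $a$ form a model set, with a dense set of Bragg peaks \cite[\S9.4]{BG1}. So
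we can fix an arbitrarily small $\xi>0$ such that
\begin{equation}\label{bragg}
\lim_{N\to\infty}\frac1N\sum_{k<N,\ u_k=a}e^{\I\xi y_k}\ne0 .
\end{equation}
Let $n$ be large, let $\eps=\theta^{-2n}$, and prescribe
\[
S_{\sigma^na}=e^{\I\eps\Sigma_1}e^{\I\xi\ell_a\Sigma_3/2},\qquad
S_{\sigma^nb}=e^{\I\xi\ell_b\Sigma_3/2}.
\]
This determines $S_a$ and $S_b$, because $\sigma$ is an automorphism of the free group.

Decompose the pair of logarithms of generation $n-k$ as $Z^k=\ell Y^k+V^k$. Then
$Y^0=\I\xi\Sigma_3/2+O(\eps)$ and $V^0=O(\eps)$. The expansion which gave
\eqref{renY} and \eqref{renV}, applied to $\sigma^{-1}$, gives
\[
Y^{k+1}=\theta^{-1}Y^k+O(\norm{Z^k}\norm{V^k}),\qquad
V^{k+1}=-\theta V^k+O(\norm{Z^k}\norm{V^k}).
\]
By induction on $k\le n$, we get $\norm{V^k}\le C\eps\theta^k$ and
$\theta^kY^k=\I\xi\Sigma_3/2+O(\theta^{-n})$. Indeed, as long as $\norm{V^i}\le C\eps\theta^i$ and
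$\norm{Y^i}\le\xi\theta^{-i}$, the sum $\sum_i\norm{Z^i}$ is small and
$\sum_i\theta^i\norm{Z^i}\norm{V^i}=O(\theta^{-n})$.

In particular $Z^n=O(\theta^{-n})$. Let $n$ be the least integer with $\theta^{-n}\le c\delta$,
and define $(H_a,H_b)=Z^n/(\I\delta)$. For $c$ small these Hamiltonians are admissible,
and $\bar H=h\Sigma_3+o(1)$ with $h\asymp1$. If $w$ is the prefix of $u$ of length
$N\le1/\eps$, expansion in $\eps$ shows that the upper right entry of $S_{\sigma^nw}$ has
modulus
\[
\eps\,\Bigl|\sum_{k<N,\ u_k=a}e^{\I\xi y_k}\Bigr|+O(\eps^2N^2).
\]
By \eqref{bragg}, this is bounded below when $\eps N$ is close to a suitable small
constant. The elapsed time is then of order $\delta\theta^n/\eps\asymp\delta^{-2}$.

(b) Take $S_b=\Sigma_3S_a\Sigma_3$. This relation persists in every generation. If
$(\mathsf p,\mathsf q)$ is the first row of $S_{\sigma^ka}$, the first row
$(\mathsf p',\mathsf q')$ of $S_{\sigma^{k+1}a}$ satisfies
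\[
\mathsf p'=\mathsf p^2+|\mathsf q|^2,\qquad
|\mathsf q'|^2=4(\operatorname{Im}\mathsf p)^2|\mathsf q|^2
=2(1-\operatorname{Re}\mathsf p')|\mathsf q|^2 .
\]
As $|\mathsf q|^2=1-|\mathsf p|^2$, the entry $\mathsf p=x+\I y$ evolves under the map
$\Theta(x,y)=(1-2y^2,2xy)$. The point $e^{2\pi\I/3}$ is a repelling fixed point of
$\Theta^2$, with multipliers $9$ and $4$. Fix a nearby point $\mathsf p_*$ in the open unit
disc. Its local preimage $\mathsf p_0$ under $\Theta^{2k}$ converges exponentially to
$e^{2\pi\I/3}$ as $k\to\infty$, and $|\mathsf q_0|^2\asymp9^{-k}$.

We go back $n$ more steps, using the inverse branch
\[
|\mathsf q_{i+1}|^2=\frac{|\mathsf q_i|^2}{2(1-\operatorname{Re}\mathsf p_i)},\qquad
\mathsf p_{i+1}=\bigl(\mathsf p_i-|\mathsf q_{i+1}|^2\bigr)^{1/2},
\]
with the principal square root. Put $\zeta_i=\exp(2^{-i}\cdot2\pi\I/3)$. Near each $\zeta_i$
the square root has Lipschitz constant at most $\frac23$. Suppose that $n$ is large and
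$|\mathsf p_0-\zeta_0|\le8^{-n}$. As long as $i<n$ and
$|\mathsf q_1|^2,\dots,|\mathsf q_i|^2\le8^{-n}$, we then have
$|\mathsf p_i-\zeta_i|\le2\cdot8^{-n}$, and hence
\[
|\mathsf q_{i+1}|^2\le C4^i|\mathsf q_i|^2\le C^n2^{n^2}9^{-k}.
\]
So all these conditions hold, up to $i=n$, for some $k$ with
$2k=n^2\log2/\log3+O(n)$.

Let $S_a$ have first row $(\mathsf p_n,|\mathsf q_n|)$, where $n$ is the least integer with
$2^{-n}\le c\delta$. Then $\log S_a=2^{-n}(\frac{2\pi\I}3\Sigma_3+o(1))$. For $c$ small, $H_a$ and
$H_b$ are admissible, and $\bar H=h\Sigma_3$ with $h\asymp1$. The upper right entry of
$S_{\sigma^{n+2k}a}$ has modulus $(1-|\mathsf p_*|^2)^{1/2}$, a positive constant. The elapsed
time is $\delta2^{n+2k}=\exp(L^2/\log3+O(L))$.
\end{proof}

\begin{remark}
The growth of $|\mathsf q|$ by a factor $\sqrt3$ per generation is the one in Gelfond's
estimate of Thue--Morse exponential sums \cite{Ge}. We do not know the exact constant in
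Theorem~\ref{thmC}(b). By Theorem~\ref{thmB}, any improvement of $1/\log4$ must use a bound
on the on-site dimension.
\end{remark}

\appendix

\section{The invariants $\gamma$ and $s$}\label{appA}

Let $\C(\{z\})$ be the field of germs of meromorphic functions at $0$. We use the
following form of the slope filtration theorem, which goes back to Adams, Birkhoff and
Guenther; see \cite{Sa} and \cite[\S2.2]{RSZ}.

\begin{quote}\itshape
Let $q>1$ and let $A_1$ be an invertible matrix over $\C(\{z\})$. There are $k\ge1$ and an
invertible matrix $P$ over $\C(\{z^{1/k}\})$ such that $P(qz)A_1(z)P(z)^{-1}$ is block
triangular, with diagonal blocks $z^{s_i}C_i$, where $s_i\in\frac1k\Z$ and the $C_i$ are
constant invertible matrices.
\end{quote}

\begin{proof}[Proof of Lemma \ref{invariants}]
Suppose $\rho>0$. The product of the nonzero eigenvalues of the integer matrix $M$ is a
nonzero integer. So $\theta\rho^k\ge1$, where $k\ge1$ is the number of nonzero eigenvalues
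of $M_0$. Hence $\theta^{-1}\le\rho<\theta$, that is $0<\gamma\le2$.

Suppose $\rho=0$. Then $M_0$ is nilpotent, so $\nu_m\ge1$ and $s>0$.

We claim that no $\Pi_n$ vanishes identically. Otherwise, by \eqref{twisted}, the vector
$(f_z(\sigma^ng_l))_l$ is a multiple of $\ell$ for all $f$ and all small $z$. The matrices
\eqref{affine} of the words $\sigma^ng$, $g\in\pi$, then commute. Cut $u$ before each
occurrence of $a_0$. This writes $u=w_1w_2\cdots$ with $w_i\in\pi$. By \eqref{laplace} and the
injectivity of the Laplace transform, the words $\sigma^n(w_iw_k)$ and $\sigma^n(w_kw_i)$
have the same step functions for every $f$, so they are equal. Commuting words are
powers of a common word. Thus $u=\sigma^n(u)$ is periodic, a contradiction. The same
argument shows that $W\ne0$.

Consider the map $\mathcal T\colon y(z)\mapsto y(\theta z)A(z)$ on row vectors over $\C(\{z\})$.
Its iterates are $\mathcal T^ny=y(\theta^nz)\Pi_n(z)$. It is semilinear with respect to an
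automorphism of the field, so Fitting's decomposition applies: the space is the direct
sum of a subspace on which $\mathcal T$ is nilpotent and one on which it is bijective. The
second is nonzero by the claim. We apply the theorem above to it, with $q=\theta$.

We obtain an invertible matrix $P$ over some $\C(\{z^{1/k}\})$ such that, for $n\ge m$, the
matrix $P(\theta^nz)\Pi_n(z)P(z)^{-1}$ is the direct sum of $0$ and of a product of $n$ block
triangular matrices. The diagonal blocks of this product are
\[
\bigl(z^n\theta^{n(n-1)/2}\bigr)^{s_i}C_i^n .
\]
Each other block is a sum of products containing at most $m$ off-diagonal factors, so it
has order at least $n\min_is_i-C$ at $0$. It follows that $\nu_n=n\min_is_i+O(1)$, and
$s=\min_is_i$ is rational.

Now take $z=\theta^{-n}\zeta$, with $\zeta>0$ so small that all the germs above converge on
$(0,\zeta]$. A diagonal block with $s_i=s$ has norm at least $\theta^{-sn^2/2-Cn}$. The matrix
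$P(\zeta)$ is fixed, and $\norm{P(\theta^{-n}\zeta)^{-1}}\le C^n$. This gives the lower bound
for $n\ge m$. It extends to the finitely many $n<m$, because $\Pi_n(\theta^{-n}\zeta)\ne0$ for
small $\zeta>0$.
\end{proof}

\section{Estimating nested commutators}\label{appB}

The bound below is standard \cite{KMS,ADHH}. We derive it by iterating one inequality
along a scale of norms, in equal steps, as in \cite[Appendix~B]{PS}.

\begin{lemma}\label{commutators}
If $H_0,\dots,H_k$ are admissible, then
\[
\norm{[H_k,[H_{k-1},\dots[H_1,H_0]\dots]]}\le k!\,(2/\kappa)^k\,|\Lambda| .
\]
\end{lemma}

\begin{proof}
For $0\le t\le\kappa$ let $|O|_t$ be the infimum of
$\sum_\Gamma e^{t|\Gamma|}\norm{O_\Gamma}$ over all decompositions $O=\sum_\Gamma O_\Gamma$ with
$O_\Gamma$ acting on $\Gamma$. Then $\norm O\le|O|_0$ and $|H_0|_\kappa\le|\Lambda|$. Terms with
disjoint supports commute. So for admissible $H$ and $0\le t'<t\le\kappa$,
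\[
|[H,O]|_{t'}\le2\sum_\Gamma e^{t'|\Gamma|}\norm{O_\Gamma}
\sum_{\Gamma'\cap\Gamma\ne\emptyset}e^{t'|\Gamma'|}\norm{H_{\Gamma'}}
\le2\sum_\Gamma|\Gamma|\,e^{t'|\Gamma|}\norm{O_\Gamma}.
\]
Hence $|[H,O]|_{t'}\le2|O|_t/(e(t-t'))$. Apply this $k$ times with $t-t'=\kappa/k$, and use
$(k/e)^k\le k!$.
\end{proof}

\end{document}
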